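# Generic Torelli for special Horikawa surfaces by moving one line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pearlstein and Zhang proved a generic global Torelli theorem for bidouble covers of the plane branched along a quintic and two lines. We give a short proof that uses neither the global Torelli theorem for K3 surfaces nor lattice theory. When one line moves, the fourth derivatives of the periods detect the five points where it meets the quintic, and these points trace out the quintic. The proof also shows that rational Hodge structures already determine almost every such surface.

## 1. Introduction

### The theorem

We work over $\mathbb C$. A *pair* $(C,L)$ consists of a smooth plane quintic and a line transverse to it. Let $X(C,L)$ be the minimal resolution of the double plane branched along $C+L$. It is a K3 surface, and its quotient by the covering involution is the plane blown up at five points. Hence the anti-invariant part
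$$H(C,L)\subset H^2(X(C,L),\mathbb Q)$$
is a Hodge structure of dimension $22-6=16$, with $h^{2,0}=1$. Let $T(C,L)$ be the lattice of integral classes in it.

Let $B$ be the smooth irreducible variety of triples $b=(C,L_0,L_1)$ such that both $(C,L_i)$ are pairs and $C\cap L_0\cap L_1=\emptyset$. The *special Horikawa surface* $S_b$ is the $(\mathbb Z/2)^2$-cover of $\mathbb P^2$ whose three intermediate double planes are branched along $C+L_0$, $C+L_1$ and $L_0+L_1$. The moduli space $\mathcal M$ of [PZ] is the quotient of $B$ by projectivities and by the exchange of the two lines.

The third double plane is a quadric cone, which has $b_2=1$. So the eigenspace decomposition under the Galois group is
$$H^2_{\rm prim}(S_b,\mathbb Q)=H(C,L_0)\oplus H(C,L_1).$$
The period map $\mathcal P:\mathcal M\to\mathcal D^\rho/\Gamma$ of [PZ] records these two Hodge structures, modulo a group of isometries of the lattices $T(C,L_i)$. In particular, if $b$ and $b'=(C',L_0',L_1')$ have the same period then, after possibly exchanging $L_0'$ and $L_1'$,
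$$T(C,L_i)\text{ and }T(C',L_i')\text{ are Hodge isometric for }i=0,1.\tag{1}$$

**Theorem.**

**(a)** *The following holds for every $b\in B$ outside a set of measure zero. If $b'\in B$ and $H(C,L_i)\cong H(C',L_i')$ as rational Hodge structures for $i=0,1$, then $b'$ is projectively equivalent to $b$.*

**(b)** *The period map $\mathcal P$ is generically injective. More precisely, $\mathcal P^{-1}(\mathcal P(m))=\{m\}$ for all $m$ in a dense Zariski-open subset of $\mathcal M$.*

### Previous work and what is new

Part (b) is the main theorem of Pearlstein and Zhang [PZ, Theorem 3.7], and theirs is the only earlier proof I know. They deduce it from Laza's theorem that the Hodge lattice $T(C,L)$ determines $(C,L)$ [La, Theorem 4.1]. That theorem rests on the global Torelli theorem for K3 surfaces, on lattice polarizations, and on the identification of the right arithmetic group. The recent work [FNWZ] on Persson surfaces also goes through the global Torelli theorem for K3 surfaces.

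The proof in §§2–4 replaces these ingredients by one differentiation under the integral sign and some plane geometry. Part (a), which involves no lattices or polarizations, appears to be new.

Besides the theorems of Sard and Chevalley, we use four standard facts.

- **(F1)** The complex cohomology of a smooth affine variety is computed by algebraic differential forms [Gr, Theorem 1].
- **(F2)** Local Torelli: a smooth family of K3 surfaces over a complex manifold with constant period is locally trivial [Hu, Chapter 6, §2].
- **(F3)** A general plane quintic has no nontrivial projective automorphism [Po, §1].
- **(F4)** A period map from a smooth variety to an arithmetic quotient of a Hermitian symmetric domain is algebraic ([BB] and [Bo, Theorem 3.10], applied after adding a level structure).

Fact (F4) serves only to pass from "almost all" to "Zariski-open".

Several ideas are borrowed. Spreading one isomorphism of Hodge structures over a neighbourhood is the usual first step of variational Torelli arguments ([CDT], [Vo, §1.1]). Voisin [Vo] uses higher-order variation along special subfamilies of hypersurfaces. Recovering a form from its partial derivatives goes back to [CG]. Step 2 of §3 is the classical uniqueness of the linearization of a web [PP, §6.1.3]. The final use of (F3) is as in [PZ].

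The argument of [PZ] also exhibits an explicit open set on which $\mathcal P$ is injective. The appendix gives a short proof of that refinement. It does use the global Torelli theorem for K3 surfaces, and nothing else in the paper depends on it.

## 2. The periods of a moving line

Let $p:(Y,o)\to\mathbb P(V)$ be a holomorphic germ on a complex manifold, and let $\omega$ be a lift of $p$ to $V\setminus\{0\}$. Let $E_k\subset V$ be the span of the partial derivatives of $\omega$ at $o$ of order at most $k$, with $E_{-1}=0$. Differentiation gives surjections
$$\operatorname{Sym}^kT_oY\longrightarrow E_k/E_{k-1}.$$
Call their kernels $K_k$ and put $K=\bigoplus_kK_k$. By the chain rule and the Leibniz rule, $K$ does not depend on the local coordinates or on the lift. It is also unchanged if $p$ is composed with a linear isomorphism.

Fix a pair $(C,L)$. We apply this to the germ
$$p_C:(\check{\mathbb P}^2,L)\longrightarrow\mathbb P\big(H(C,L)\otimes\mathbb C\big),\qquad N\longmapsto H^{2,0}(X(C,N)),$$
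where $\check{\mathbb P}^2$ is the plane of lines and cohomology groups are identified by parallel transport.

Choose affine coordinates $x,y$ for which $L$ is the line at infinity. Let $f(x,y)$ be an equation of $C$, and let $q$ be its homogeneous part of degree $5$. By transversality, $q$ has five distinct linear factors. The lines near $L$ are
$$L_{s,t}=\{1+sx+ty=0\}.$$
Identify $\operatorname{Sym}T_L\check{\mathbb P}^2$ with $\mathbb C[x,y]$ by $\partial_s\mapsto x$ and $\partial_t\mapsto y$. The tangent vector $\alpha x+\beta y$ is then tangent to the pencil of lines through the point $\{\alpha x+\beta y=0\}$ of $L$. Thus *the five factors of $q$ are the tangent directions of the five pencils centred at the points of $C\cap L$.*

**Lemma.** *For the germ $p_C$, the space $K$ is the ideal $(q_x,q_y)$.*

*Proof.* Put $X=X(C,L)$ and $V=H(C,L)\otimes\mathbb C$. The smooth affine surface $U=\{w^2=f(x,y)\}$ is the complement in $X$ of the six curves lying over $L$. Their classes span the kernel of $H^2(X,\mathbb C)\to H^2(U,\mathbb C)$ and are invariant under the involution. So we may regard $V$ as a subspace of $H^2(U,\mathbb C)$. For $P\in\mathbb C[x,y]$, let $[P]\in H^2(U,\mathbb C)$ be the class of $P\,dx\wedge dy/w$.

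The surface $X(C,L_{s,t})$ has the affine equation $w^2=(1+sx+ty)f$ and the holomorphic two-form $dx\wedge dy/w$. Let $\omega(s,t)\in V$ be the class of this form. For small $(s,t)$, a compact $2$-cycle $\gamma$ in $U$ is transported to that surface by multiplying $w$ by $\sqrt{1+sx+ty}$. Therefore
$$\int_\gamma\omega(s,t)=\int_\gamma(1+sx+ty)^{-1/2}\,\frac{dx\wedge dy}{w}.$$
Differentiating at $(0,0)$ gives
$$\partial_s^i\partial_t^j\omega=c_{i+j}\,[x^iy^j],\qquad c_k=\prod_{n=0}^{k-1}\left(-\tfrac12-n\right)\neq0.$$
Hence $E_k=\{[P]:\deg P\le k\}$, and $K_k$ consists of the degree-$k$ parts of the polynomials $P$ with $\deg P\le k$ and $[P]=0$.

Every algebraic two-form on $U$ can be written as $(P+Qw)\,dx\wedge dy/w$ with $P,Q\in\mathbb C[x,y]$, and $Q\,dx\wedge dy$ is exact. By (F1), the classes $[P]$ fill $H^2(U,\mathbb C)$. So $\bigcup_kE_k=V$, and $K$ has codimension $16$ in $\mathbb C[x,y]$.

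The ideal $(q_x,q_y)$ also has codimension $16$, since it is generated by two coprime binary quartics. It therefore suffices to show that it lies in $K$. We have
$$d(Pw\,dy)=\left(P_xf+\tfrac12Pf_x\right)\frac{dx\wedge dy}{w}.$$
This identity and its analogue with $x$ and $y$ exchanged show that, for homogeneous $P$,
$$P_xq+\tfrac12Pq_x\in K,\qquad P_yq+\tfrac12Pq_y\in K.\tag{2}$$
For homogeneous $R$, take $P=xR$ in the first relation and $P=yR$ in the second, and add. Euler's identity gives $(\deg R+\frac92)Rq\in K$. So all multiples of $q$ lie in $K$. By (2), so do all multiples of $q_x$ and $q_y$. ∎

## 3. Recovering the quintic

Call a pair *good* if $q_{xx},q_{xy},q_{yy}$ are linearly independent. This condition is Zariski-open and independent of coordinates. It holds for $q=x^4y+xy^4$, so a general pair is good.

**Proposition.** *Let $(C,L)$ be a good pair and $(C',L')$ any pair. Suppose that*
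$$p_{C'}\circ\varphi=g\circ p_C$$
*for a holomorphic germ $\varphi:(\check{\mathbb P}^2,L)\to(\check{\mathbb P}^2,L')$ and a linear isomorphism $g$. Then the two pairs are projectively equivalent.*

*Proof.* By the Lemma, $K_1=0$. So $p_C$ is an immersion, and $\varphi$ is a local biholomorphism.

*Step 1: $\varphi$ sends pencils centred on $C$ to pencils centred on $C'$.* Let $N$ be near $L$, so that $(C,N)$ is good. Identify the tangent planes at $N$ and $\varphi(N)$ by $d\varphi$. The pairs $(C,N)$ and $(C',\varphi(N))$ then give binary quintics $q$ and $r$ in the same variables. The two germs have the same $K_4$, so the Lemma gives constants with
$$r_x=\alpha q_x+\beta q_y,\qquad r_y=\gamma q_x+\delta q_y.$$
The equality $r_{xy}=r_{yx}$ reads
$$\gamma q_{xx}+(\delta-\alpha)q_{xy}-\beta q_{yy}=0.$$
Hence $\beta=\gamma=0$ and $\delta=\alpha$, so $r=\alpha q$.

Near $L$, the pencils centred on $C$ form five pairwise transverse foliations, whose leaves are pieces of straight lines in $\check{\mathbb P}^2$. Their tangent directions at $N$ are the factors of $q$. Since $r$ is proportional to $q$ at every $N$, the map $\varphi$ carries these foliations to the five foliations attached to $C'$.

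*Step 2: $\varphi$ is projective.* Use affine coordinates on source and target. At each point, the binary cubic form
$$v\longmapsto\det\big(d\varphi(v),\,d^2\varphi(v,v)\big)$$
vanishes in the five directions of the leaves, because straight leaves go to straight leaves. So it vanishes identically. This says that $\varphi$ maps every piece of a line into a line.

Such a map is projective. To see this, centre the coordinates at $L$ and $L'$ and arrange that $d\varphi=\mathrm{id}$ at the origin. Each line through the origin is preserved, so $\varphi(s,t)=(s/u,t/u)$ with $u$ holomorphic and $u(0)=1$. On a piece of a line not passing through the origin, the functions $s,t,u$ are linearly dependent, while $s,t$ are independent. So $u$ is affine on each such piece. Its Hessian therefore vanishes, $u$ is affine, and $\varphi=[s:t:u]$ is projective.

*Step 3: conclusion.* By Step 2 there is a projectivity $A$ of $\mathbb P^2$ with $\varphi(N)=A(N)$ for all $N$ near $L$. In particular $A(L)=L'$. By Step 1, $A$ maps $C\cap N$ into $C'$ for all such $N$. These points fill an open subset of the irreducible curve $C$, so $A(C)=C'$. ∎

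## 4. Proof of the theorem

### Part (a)

On the universal cover $\widetilde B$ of $B$, parallel transport identifies the spaces $H(C,L_i)$ with fixed rational vector spaces $V_i$. The lines $H^{2,0}$ give holomorphic maps $p_i:\widetilde B\to\mathbb P(V_i\otimes\mathbb C)$. For $g=(g_0,g_1)$ in the countable group $GL(V_0)\times GL(V_1)$, consider the analytic set
$$Z_g=\{(b,b')\in\widetilde B\times\widetilde B:\ p_i(b')=g_i\,p_i(b)\text{ for }i=0,1\}.$$
Write each $Z_g$ as a countable union of locally closed complex submanifolds. By Sard's theorem, the critical values of the first projection on all these submanifolds form a set of measure zero. Discard its image in $B$. Also discard the triples for which one of the pairs $(C,L_i)$ is not good, or $C$ has a nontrivial projective automorphism. By (F3), the discarded set has measure zero.

Let $b$ be a remaining triple, and let $b'$ be as in (a). Lifts of $b$ and $b'$ give a point of some $Z_g$. On a chosen submanifold through this point, the first projection is a submersion there, so it has a local section through the point. We obtain a holomorphic germ
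$$\Phi:(B,b)\to(B,b')\qquad\text{with}\qquad p_i\circ\Phi=g_i\circ p_i\quad(i=0,1).\tag{3}$$

Now move only the first line. For $N$ near $L_0$, write
$$\Phi(C,N,L_1)=(C_N,L_{0,N},L_{1,N}).$$
By (3) with $i=1$, the K3 surfaces $X(C_N,L_{1,N})$ have constant period. By (F2) they form a trivial family. Choose a trivialization that is the identity at $N=L_0$.

Let $h$ be the pullback of the class of a line. Being an integral class, $h$ is constant in the trivialization. The complete linear system $|h|$ defines the map to the plane. Hence the trivialization descends to projectivities $A_N$, holomorphic in $N$ and with $A_{L_0}=\mathrm{id}$, that carry the branch curve $C_N+L_{1,N}$ to $C'+L_1'$. In particular $A_N(C_N)=C'$.

Put $\varphi(N)=A_N(L_{0,N})$. The maps $A_N$ identify the family of pairs $(C_N,L_{0,N})$ with the family $(C',\varphi(N))$. So (3) with $i=0$ becomes
$$p_{C'}\circ\varphi=g_0\circ p_C.$$
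By the Proposition, a projectivity carries $(C,L_0)$ to $(C',L_0')$. Moving the second line instead, we get a projectivity carrying $(C,L_1)$ to $(C',L_1')$. The two differ by an automorphism of $C$, so they are equal. Thus $b$ and $b'$ are projectively equivalent. ∎

### Part (b)

By (F4), condition (1) defines a constructible subset of $B\times B$. Projective equivalence is also a constructible relation. Let $\Sigma\subset B$ be the set of $b$ for which (1) holds with some $b'$ not projectively equivalent to $b$. By Chevalley's theorem $\Sigma$ is constructible, and by (a) it has measure zero. Its Zariski closure is therefore a proper subset of $B$.

The complement of this closure is invariant under projectivities and under the exchange of the lines. Its image in $\mathcal M$ is the required dense open set. ∎

## Appendix. The explicit open set

The proof in [PZ] shows that the open set in (b) can be taken to be the locus where $C$ has no nontrivial projective automorphism. By the last paragraph of the proof of (a), this follows from the next statement. It is due to Laza, and we condense his argument [La, §4.2].

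**Claim.** *If $T=T(C,L)$ and $T'=T(C',L')$ are Hodge isometric, then the pairs are projectively equivalent.*

*Proof.* On $X=X(C,L)$, let $\lambda$ be the ramification curve over $L$, and let $e_1,\dots,e_5$ be the five disjoint exceptional curves. Then
$$\lambda^2=e_i^2=-2,\qquad \lambda\cdot e_i=1,\qquad h=2\lambda+\textstyle\sum e_i.$$
These curves span a lattice $M$ with $M^\perp=T$. The basis of $M^*$ dual to $\lambda,e_1,\dots,e_5$ is $h,u_1,\dots,u_5$, where $u_i=(h-e_i)/2$. So $M^*/M$ is generated by the $u_i$, with relations $2u_i=0$ and $\sum u_i=0$. Its nonzero elements are the five $u_i$, of even square, and the ten $u_i+u_j$, of odd square.

No $u_i$ is integral. Otherwise Riemann–Roch would give $h^0(u_i)\ge2$ and hence $h^0(2u_i)\geq3$, whereas $|h-e_i|$ is a pencil. Since $H^2(X,\mathbb Z)$ is even, it follows that $M$ is primitive.

Unimodularity now identifies $M^*/M$ with $T^*/T$, reversing the sign of the quadratic forms. Moreover, isometries $M\to M'$ and $T\to T'$ that agree on these groups glue to an isometry $H^2(X,\mathbb Z)\to H^2(X',\mathbb Z)$ [Ni, §§1.5–1.6]. The given Hodge isometry must send the classes $u_i$ to the classes $u_i'$ in some order. After renumbering, it therefore glues with $\lambda\mapsto\lambda'$, $e_i\mapsto e_i'$.

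The resulting Hodge isometry sends the ample class $nh-\sum e_i$, for $n\gg0$, to an ample class. By the global Torelli theorem for K3 surfaces [Hu, Chapter 7, §5], it is induced by an isomorphism. This isomorphism matches $h$ with $h'$, so it descends to a projectivity carrying $C+L$ to $C'+L'$. ∎
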